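\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Extendable automorphisms and Heegaard surfaces]
{Surface automorphisms that extend over the 3-sphere only on non-Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20, 57K30, 57M60.}
\keywords{Extendable map, Heegaard surface, Goeritz group, Dehn filling.}

\begin{abstract}
An automorphism of a closed surface is extendable over $S^3$ if an automorphism of $S^3$ induces it on some embedded copy of the surface. This copy can be chosen to be a Heegaard surface when the genus is at most $2$, and also when the automorphism is periodic. We show that in general it cannot. For every $g\geq5$ we construct an extendable automorphism of the genus $g$ surface, no nonzero power of which is induced on a Heegaard surface. Genera $3$ and $4$ remain open.
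\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma_g$ for the closed connected orientable surface of genus $g$. We work smoothly. An automorphism $f$ of $\Sigma_g$ is \emph{extendable} over $S^3$ if $\iota\circ f=\phi\circ\iota$ for some embedding $\iota:\Sigma_g\hookrightarrow S^3$ and some automorphism $\phi$ of $S^3$. Neither map has to be periodic. Following \cite{FK}, we call $f$ \emph{standardly extendable} if $\iota(\Sigma_g)$ can be chosen to be a Heegaard surface. Both properties depend only on the conjugacy class of the mapping class of $f$.

The two properties are known to agree in two situations. Funayoshi and Koda \cite{FK} proved this for $g\leq2$. For periodic maps of any genus it was proved by Ni, Wang and Wang \cite{NWW} in the orientation-preserving category, and by Wang and Wang \cite[Theorem 1.2]{WW} in general. In the opposite direction, certain non-cyclic finite groups acting on $\Sigma_{21}$ and $\Sigma_{481}$ extend over $S^3$ only for non-Heegaard embeddings \cite{WWZZ}. By \cite{WW}, however, each single element of these groups is standardly extendable. The following question is left open in \cite{FK} and again in \cite{WW}.

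\begin{question}\label{q}
Is every extendable automorphism of $\Sigma_g$ standardly extendable?
\end{question}

We answer it in the negative. Thus the periodicity hypothesis in the theorem of Wang and Wang cannot be removed, even if one is allowed to pass to a power.

\begin{thm}\label{thm:main}
For every $g\geq5$ there is an orientation-preserving automorphism $f$ of $\Sigma_g$ such that $f$ is extendable over $S^3$, but $f^n$ is not standardly extendable for any $n\neq0$.
\end{thm}

Together with \cite{FK}, this decides Question \ref{q} in every genus except $3$ and $4$. We do not settle these two cases. Our examples are reducible, so the question also remains open for pseudo-Anosov maps.

The idea is as follows. We start from the boundary of a thickened fiber in a link exterior, with one solid torus attached, and act on the two copies of the fiber by a pseudo-Anosov map. In any invariant embedding, these copies have to cobound a product on each side. The embedding therefore comes from a Dehn filling of a mapping torus. We then add a tube and drag one of its feet around a meridian. This makes the automorphism remember how the solid torus was attached, and no Dehn filling compatible with this information leaves a handlebody on the other side.

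Section \ref{sect:pages} introduces the pseudo-Anosov map and its homological invariants. In Section \ref{sect:realization} we construct $f$ and its extension, and state the precise result, Theorem \ref{thm:precise}. In Section \ref{sect:necessity} we derive necessary conditions on a Heegaard extension and show that they cannot be met. One case depends on a fact about Dehn fillings, which is postponed to Section \ref{sect:fillings}.

Several ingredients come from earlier work. Characteristic submanifolds are used for extension problems in \cite{Bo,FK,NWW}. The move applied to the tube is an eyeglass twist in the sense of Freedman and Scharlemann \cite{FS}. Our choice of link exterior was suggested by the fibrations and fillings of the magic manifold \cite{KT,MP}, although we verify its properties directly. Lemma \ref{lem:annulus} is in the spirit of Gordon's work \cite{Go} on links with the same exterior.

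\section{A map of the three-holed torus}\label{sect:pages}

Homology has integer coefficients unless stated otherwise. An oriented curve is not distinguished from its homology class, and isotopies of bounded surfaces may rotate the boundary. We use two consequences of Alexander duality.

\begin{enumerate}[(D1)]
\item A compact connected submanifold of $S^3$ bounded by $r$ tori has first homology $\Z^r$. If $r=1$, the absolute value of the class of a curve is called its \emph{degree} in the submanifold.
\item If a closed connected surface $T$ splits $S^3$ into $Q$ and $U$, then $H_1(T)\cong H_1(Q)\oplus H_1(U)$. Suppose $T$ is a torus with basis $(\tau,d)$, and $q\tau+kd$, with $q\geq0$, generates the kernel of $H_1(T)\to H_1(Q)$. Then $d$ has degree $q$ in $Q$, and its degree $\ell$ in $U$ satisfies $k\ell\equiv\pm1\pmod q$. In particular $q$ and $\ell$ are coprime.
\end{enumerate}

Let $F$ be the torus $\mathbb{R}^2/\Z^2$ minus three small congruent round disks centered at $(0,\frac12)$, $(\frac12,0)$, $(\frac12,\frac12)$. Call its boundary circles $c_1,c_2,c_3$, in this order. Let $R(x,y)=(-y,x)$. Let $\sigma(x,y)=(x-2\chi(y),y)$ for $0\leq y\leq1$, where $\chi$ rises from $0$ to $1$ in a short interval around $\frac34$. Define
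\[
\psi=R\circ\sigma:F\to F.
\]
This map exchanges $c_1$ and $c_2$, and $\psi^4$ is the identity near $\partial F$.

Take the origin as base point. Let $u$ and $v$ be the loops that run once along the positive $x$-direction and pass just below and just above $c_2$, respectively. Put $u'=R(u)$ and $v'=R(v)$. These four loops freely generate $\pi_1(F)$. We have $R(u')=v^{-1}$ and $R(v')=u^{-1}$, while $\sigma$ fixes $u,v$ and multiplies $u',v'$ on the right by $u^{-2}$. Hence
\begin{equation}\label{eq:pi}
\psi(u)=u',\quad \psi(v)=v',\quad \psi(u')=v^{-1}u'^{-2},\quad \psi(v')=u^{-1}u'^{-2}.
\end{equation}
The boundary circles are represented by
\[
\gamma_1=u'v'^{-1},\qquad \gamma_2=uv^{-1},\qquad \gamma_3=vv'u^{-1}u'^{-1},
\]
and $\psi(\gamma_1)=v^{-1}\gamma_2v$, $\psi(\gamma_2)=\gamma_1$, $\psi(\gamma_3)=v^{-1}\gamma_3v$.

In homology put $d_i=[\gamma_i]$, $a=[u]$, $b=[u]+[u']$ and $w=d_1-d_2$. Then $d_1+d_2+d_3=0$, the classes $a,b,d_1,d_2$ form a basis of $H_1(F)$, and
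\begin{equation}\label{eq:hom}
\psi a=b-a,\quad \psi b=d_2-b,\quad \psi d_1=d_2,\quad \psi d_2=d_1.
\end{equation}
So $N=\psi^2-1$ satisfies
\begin{equation}\label{eq:N}
Na=-2b+d_2,\quad Nb=w,\quad Nd_i=0,\quad N^2a=-2w.
\end{equation}

A \emph{page} is either $F$, or $F$ with one boundary circle capped by a disk. The map $\psi^2$ acts on every page, formulas \eqref{eq:N} remain valid there, and $w\neq0$. For an automorphism $\rho$ of a page, $\hat\rho$ denotes its action on the homology $\Z a\oplus\Z b$ of the closed torus.

\begin{lem}\label{lem:centralizer}
Let $P$ be a page. Then $\psi^2$ is pseudo-Anosov on $P$. If an automorphism $\rho$ of $P$ commutes up to isotopy with a nonzero power of $\psi^2$, then $\rho$ preserves orientation and one of the following holds.
\begin{enumerate}[(a)]
\item $\rho$ preserves each boundary circle, and there is an integer $j$ with $\hat\rho a=a-jb$ and $\rho b=b+\frac j2w$. If $j=0$, then $\rho$ is isotopic to the identity.
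\item $\rho$ exchanges two boundary circles, which are $c_1,c_2$ if $P=F$, and $-\hat\rho$ is unipotent.
\end{enumerate}
If $P=F$, then $\rho$ is isotopic to a power of $\psi$.
\end{lem}

\begin{proof}
By \eqref{eq:N}, a nonzero power of $\psi^2$ fixes only those homology classes that lie in the span of the $d_i$. So no such power preserves a nonseparating curve. If one preserved a curve enclosing all the holes, the span of the $d_i$ would have an invariant complement, which would force $N^2=0$. A curve enclosing two of three holes is excluded in the same way, after capping the third. Thus $\psi^2$ is pseudo-Anosov.

The map $\rho$ commutes with $N$ on homology. Hence $\hat\rho a=\varepsilon a-jb$ and $\hat\rho b=\varepsilon b$, with $\varepsilon=\pm1$, and $\rho$ preserves orientation. From $N^2a=-2w$ we get $\rho w=\varepsilon w$, which determines how $\rho$ permutes the boundary circles. If $\varepsilon=1$, the equation $\rho Na=N\rho a$ gives $\rho b=b+\frac j2w$.

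Suppose $\varepsilon=1$ and $j=0$. The centralizer of a pseudo-Anosov class is virtually cyclic \cite{Mc}, and $\hat\psi^2$ has infinite order, so $\rho$ has finite order. A periodic map of the torus that has a fixed point and acts trivially on homology is the identity. So $\rho$ is trivial.

Finally let $P=F$. Replacing $\rho$ by $\rho\psi$ if necessary, we are in case (a). As $w$ is primitive, $j$ is even, and then $\rho\psi^{-j}$ is trivial.
\end{proof}

Let $E_j$ be the mapping torus of $\psi^j$ on $F$.

\begin{lem}\label{lem:tori}
If $E_j$ embeds in $S^3$, then $j$ is odd or $j=\pm2$. For these $j$ we have $d_1=d_2=2b$ and $d_3=-4b$ in $H_1(E_j)$.
\end{lem}

\begin{proof}
Since $N^2\equiv0\pmod2$, we have $\psi^{2i}=1+iN+\binom i2N^2\equiv1\pmod i$ on $H_1(F)$. If $i\neq\pm1$, then $H_1(E_{2i};\Z/q)$ has dimension $5$ for some prime $q$. This contradicts (D1).

For $j=\pm2$ the relations follow from \eqref{eq:N}. Let $j$ be odd, and without loss of generality positive. We have $(\psi-1)(\psi+1)^3=0$, and $1+x+\dots+x^{j-1}$ is a unit modulo $(x+1)^3$. So $\psi^j-1$ and $\psi-1$ have the same image, and the relations follow from \eqref{eq:hom}.
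\end{proof}

\section{Realization of the extension}\label{sect:realization}

\begin{lem}\label{lem:sphere}
For every positive integer $p\equiv5\pmod{12}$ there is a decomposition $S^3=E_1\cup V_1\cup V_2$, where $V_1,V_2$ are solid tori with $c_1,c_2\subset\partial V_1$ and $c_3\subset\partial V_2$, such that $c_1$ has degree $p$ in $V_1$ and degree $12$ in $E_1\cup V_2$.
\end{lem}

\begin{proof}
The group $\pi_1(E_1)$ is generated by $\pi_1(F)$ and $t$, subject to $txt^{-1}=\psi(x)$. The element $r=vt$ commutes with $\gamma_3$, and $r'=vt^2$ commutes with $\gamma_2$. So $(r,\gamma_3)$ and $(r',\gamma_2)$ are bases of the two peripheral subgroups. By \eqref{eq:pi},
\[
u'=tut^{-1},\qquad v'=tvt^{-1},\qquad v=tu^{-2}tu^{-1}t^{-2}.
\]
Hence $t$ and $u$ generate the group, and
\[
r=tu^{-2}\cdot tu^{-1}t^{-1},\qquad \gamma_3=r^2\cdot t^{-2}u^{-1}\cdot tu^{-1}t^{-1}.
\]

Attach $V_2$ along $r^3\gamma_3^{-1}$. The new relation reads $tu^{-2}=t^{-2}u^{-1}$, that is, $u=t^3$. So $\pi_1(E_1\cup V_2)$ is generated by $t$. It is infinite because the boundary is a torus. In it $v=t^{-9}$, $\gamma_2=t^{12}$ and $r'=t^{-7}$.

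Write $p=12h+5$, and attach $V_1$ along $r'^{\,p}\gamma_2^{7h+3}=t$. The resulting closed manifold is simply connected, so it is $S^3$ by Perelman's theorem \cite{MT}.
\end{proof}

From now on fix $g\geq5$ and a prime $p>5$ with $p\equiv5\pmod{12}$. There are infinitely many such primes. Put $\theta=\psi^{4p}$.

\begin{example}\label{ex:S}
The map $\theta$ commutes with $\psi$ and is the identity near $\partial F$. So it acts fiberwise on $E_1$, and extends by the identity to an automorphism $\phi_0$ of $S^3$.

Let $F\times I\subset E_1$ be a product neighborhood of a fiber, with ends $F_0,F_1$. Shrink $V_1$ to a concentric solid torus $V$ that meets $\partial V_1$ exactly in $c_1\times I$. Then
\[
W=(F\times I)\cup V
\]
is invariant under $\phi_0$. Its boundary has genus $4$. It consists of $F_0$, $F_1$ and three annuli $A_1,A_2,A_3$, where $A_i$ joins the two copies of $c_i$.

Choose an arc $\epsilon_i$ crossing $A_i$ from a point of $c_i\subset F_0$ to the same point of $c_i\subset F_1$, with $\epsilon_2,\epsilon_3$ vertical. Let $\tau\subset\partial V$ be $\epsilon_1$ closed up by a vertical arc, and write the meridian of $V$ as $p\tau+kd_1$. By (D2),
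\begin{equation}\label{eq:k}
12k\equiv\pm1\pmod p.
\end{equation}
Let $\alpha\subset F$ be an arc from the chosen point of $c_3$ to that of $c_1$. A meridian disk of $V$ meets $c_1\times I$ in $p$ vertical arcs. Attaching $p$ parallel copies of $\alpha\times I$ to it gives a properly embedded disk $D\subset W$. Put $m=\partial D$.

To adjust the genus, take a small ball in $V_1-D$ that meets $A_1$ in a disk with boundary $s$. Add $g-5$ unknotted handles to this disk inside the ball, and compose $\phi_0$ with a full twist along the boundary sphere of the ball. We keep the name $A_1$ for the modified annulus, and call the whole surface $S$. It has genus $g-1$. The automorphism $f_0$ induced on $S$ is $\theta$ on $F_0$ and on $F_1$, the Dehn twist about $s$ on $A_1$, and the identity on $A_2\cup A_3$.
\end{example}

For a cycle or arc $x$ in $F$, write $x_0,x_1$ for its copies in $F_0,F_1$. The two copies of $d_i$ are homologous in $S$ and are still denoted $d_i$. With $\delta=\alpha_0\epsilon_1\alpha_1^{-1}\epsilon_3^{-1}$, we have in $H_1(S)$
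\begin{equation}\label{eq:m}
m=p\delta+kd_1,\qquad m\cdot d_1=-m\cdot d_3=\pm p,\qquad m\cdot d_2=0,
\end{equation}
and $m\cdot(x_0-x_1)=0$ for all $x\in H_1(F)$.

On $H_1(S)$, the map $f_0$ is the $p$-th power of the map $y$ induced by $\psi^4$ on $F_0$ and $F_1$. The image of $y-1$ is carried by $F_0\cup F_1$, so $(y-1)^4=0$. Therefore
\begin{equation}\label{eq:unip}
f_0\text{ is unipotent on }H_1(S),\qquad f_0\equiv1\pmod p.
\end{equation}

\begin{example}\label{ex:tube}
Let $B$ be a ball neighborhood of $D$ in $S^3$. Its boundary meets $S$ in two parallel copies $m',m''$ of $m$. Take a short arc in $A_3$ that crosses $m''$ once and misses $m'$. Push its interior slightly into $W$, and tube $S$ along the resulting arc. This gives a surface $\Sigma$ of genus $g$. The extension of $f_0$ is the identity near the tube, so we also regard $f_0$ as an extendable automorphism of $\Sigma$.

Let $e$ be a meridian of the tube. Let $e^*$ be the closed curve formed by the short arc and an arc running along the tube. The sphere $\partial B$ meets $\Sigma$ in the three parallel circles $m',m'',e$. A full twist along this sphere preserves $\Sigma$, and induces a product $\eta$ of Dehn twists about these circles with alternating signs. Define
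\[
f=\eta^5\circ f_0.
\]
\end{example}

By construction $f$ preserves orientation and is extendable over $S^3$. It preserves $e$. Surgery along $e$ turns $\Sigma$ back into $S$, where $m'$ and $m''$ are parallel, so $f$ induces $f_0$ on $S$ up to isotopy. With $e^*$ suitably oriented,
\begin{equation}\label{eq:push}
f(e^*)=e^*+5m\quad\text{in }H_1(\Sigma)/\Z e.
\end{equation}
In particular $f$ is unipotent on $H_1(\Sigma)$. Theorem \ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:precise}
If the prime $p$ is sufficiently large, then for every $g\geq5$ no nonzero power of $f$ is standardly extendable.
\end{thm}

\section{Necessary conditions for standard extendability}\label{sect:necessity}

\subsection{Products}

\begin{lem}\label{lem:product}
Let $M$ be a compact orientable irreducible $3$-manifold with connected boundary, and let $P_0,P_1\subset\partial M$ be disjoint copies of a page $P$. Let $\phi$ be an automorphism of $M$ that restricts to the same nonzero power of $\psi^2$ on $P_0$ and $P_1$, and to a product of Dehn twists about disjoint curves on the rest of $\partial M$. Suppose no component of $\partial P_0\cup\partial P_1$ bounds a disk in $M$. Then $M$ contains a product $P\times I$ that meets $\partial M$ exactly in its ends $P_0\cup P_1$ and is $\phi$-invariant up to isotopy.
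\end{lem}

The product identifies $P_0$ with $P_1$ by an automorphism of $P$, which we call its \emph{pairing}. By invariance, Lemma \ref{lem:centralizer} applies to the pairing.

\begin{proof}
We first show that $P_0$, and likewise $P_1$, is incompressible. Call an essential curve of $P_0$ a meridian if it bounds a disk in $M$. Surgery along outermost arcs shows that any two meridians are joined by a sequence of meridians in which consecutive terms are disjoint.

Consider two disjoint non-isotopic meridians. Suppose both are nonseparating, or one of them encloses two out of three holes. Then some complementary region is planar and contains exactly one component of $\partial P_0$. That component bounds a disk by Dehn's lemma, contrary to the hypothesis. So one of the two meridians is nonseparating, and the other bounds a one-holed torus containing it.

Meridians have algebraic intersection number zero, so a one-holed torus contains at most one nonseparating meridian. It follows that if there is more than one meridian, then exactly one is nonseparating. Thus the existence of a meridian would give a $\phi$-invariant curve. This is impossible, since $\phi|P_0$ is pseudo-Anosov.

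Next, extend $\partial P_0\cup\partial P_1$ and the twisting curves to a curve system that cuts the complement of the pages into annuli and pairs of pants. Those curves of the system that bound disks in $M$ bound disjoint disks, which are $\phi$-invariant up to isotopy. Cut along them, and let $M'$ be the component containing $P_0$. The remaining curves cut $\partial M'$ into pages, annuli and pairs of pants, all incompressible. Replace each of these curves by four parallel copies. The resulting pieces form a complete boundary pattern, preserved by $\phi$. It is useful in the sense of Johannson, because a closed curve that meets the circles in at most three points can be isotoped into one piece.

For a Haken manifold with a complete and useful boundary pattern, the Dehn twists along essential annuli and tori generate a subgroup of finite index in the mapping class group \cite[Corollary 27.6]{Jo}. These annuli and tori can be isotoped into the characteristic submanifold, which is unique up to isotopy and consists of $I$-bundles and Seifert fibered spaces; see \cite{Jo} or \cite[Chapter 2]{CM}. So a power of $\phi$ is isotopic to a map supported in the characteristic submanifold.

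As $\phi|P_0$ is pseudo-Anosov, $P_0$ must be a lid of an invariant $I$-bundle. The bundle is not twisted, since by Lemma \ref{lem:centralizer} no orientation-reversing involution commutes with $\phi|P_0$. Its other lid is an incompressible copy of $P$ in another piece of the pattern, and so it is isotopic to $P_1$. Shrinking the bundle slightly gives the required product.
\end{proof}

\subsection{The tube}

For the rest of this section, suppose that $\Sigma$ is embedded as a Heegaard surface, $S^3=X_1\cup_\Sigma X_2$, and that $f^n$ extends to an automorphism $\phi$ of $S^3$. Replacing $n$ by $2|n|$, we may assume that $n>0$ and that $\phi$ preserves both handlebodies.

Let $X$ be either handlebody, and let $M$ be $X$ with a $2$-handle attached along $e$. Then $\partial M=S$, and $\phi$ induces an automorphism of $M$ extending $f_0^n$. The group $H_1(M)$ is generated by $H_1(S)$ and $e^*$.

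Being unipotent on $H_1(\Sigma)$, the map $f$ acts there as a polynomial in $f^n$ with rational coefficients. Hence it preserves the kernel of $H_1(\Sigma)\to H_1(X)$. It therefore induces a unipotent automorphism $f_*$ of $H_1(M)$, compatible with $f_0$, such that $f_*^n=\phi_*$ and $f_*e^*=e^*+5m$.

\begin{lem}\label{lem:identity}
Suppose $e$ bounds no disk in $X$. Then no component of $\partial A_1\cup\partial A_3$ bounds a disk in $M$. If the core of $A_2$ bounds no disk in $M$, then $M$ contains a product between $F_0$ and $F_1$ whose pairing is the identity. Otherwise the same holds for $M$ cut along such a disk, with the pages capped along $c_2$.
\end{lem}

\begin{proof}
Compress $X$ as far as possible along disks disjoint from $e$, and consider the component containing $e$. If it has genus at least $2$, attaching the $2$-handle to it gives an irreducible manifold, by the handle addition lemma \cite{Ja}, \cite[Lemma 2.1.1]{CGLS}. If it has genus $1$, we get a ball or a punctured lens space.

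So $M$ is either irreducible or the connected sum of a handlebody and a lens space. In the second case $f_0^n$ preserves the meridians of the handlebody summand, so it extends over that summand, and we replace $M$ by it. This changes neither $H_1(M;\Q)$ nor the action on it, because that group is then generated by $H_1(S;\Q)$. Thus we may assume that $M$ is irreducible.

For a properly embedded oriented surface $G\subset M$, let $\omega_G:H_1(M)\to\Z$ be the intersection number with $G$. If $\phi(G)$ is homologous to $G$, then $\omega_G$ is $f_*$-invariant, and evaluating on $e^*$ gives $\partial G\cdot m=0$.

A disk bounded by a component of some $\partial A_i$ is invariant up to isotopy. So the first assertion follows from \eqref{eq:m}. After cutting along the disk for $A_2$, if there is one, Lemma \ref{lem:product} gives a product with some pairing $\rho$.

If $\rho$ exchanges two circles, they are $c_1$ and some $c_i$. The vertical annulus over $c_1$ is then invariant and has boundary $\pm(d_1-d_i)$. This class has nonzero intersection with $m$, a contradiction. So $\rho$ is in case (a) of Lemma \ref{lem:centralizer}. The integer $j$ is even, since $w$ is primitive in both of the pages under consideration.

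Let $G$ be the vertical annulus over a simple closed curve that represents $b$ in the closed torus. By \eqref{eq:m},
\[
|\omega_G(m)|=|\partial G\cdot m|=p|j|/2.
\]
Let $G_i$ be the vertical annulus over $c_i$, and put $G_2=0$ if $c_2$ is capped. Since $\theta^nb=b+2pn\,w$, we have
\[
\phi(G)-G=2pn\,(G_1-G_2)\quad\text{in }H_2(M,\partial M).
\]
If $M$ was cut, this holds at first only modulo the cutting disk. But both sides have boundary zero in $H_1(S)$, whereas $d_2\neq0$ there, so the equation is exact. The classes $G_i$ are invariant. As $f_*$ is unipotent, it follows that
\[
\omega_G\circ f_*-\omega_G=\pm2p\,(\omega_{G_1}-\omega_{G_2}).
\]

Each $G_i\neq0$ is homologous to the closed connected surface $G_i\cup A_i$. So $\omega_{G_i}$ is zero or primitive, and it vanishes on $H_1(S)$. Hence $|\omega_{G_i}(e^*)|\leq1$. Evaluating the last equation on $e^*$ gives $5p|j|/2\leq4p$. Since $j$ is even, $j=0$, and $\rho$ is trivial.
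\end{proof}

\begin{prop}\label{prop:disk}
The curve $e$ bounds a disk in exactly one of $X_1,X_2$.
\end{prop}

\begin{proof}
It cannot bound disks in both, since it is nonseparating. Suppose it bounds a disk in neither, and let $M_1,M_2$ be the corresponding manifolds. By Lemma \ref{lem:identity}, the independent classes $a_0-a_1$ and $b_0-b_1$ die in both. So $M_1\cup_SM_2$ has second Betti number at least $2$. But this manifold is obtained from $S^3$ by Dehn surgery on the knot $e$, a contradiction.
\end{proof}

\subsection{The two sides of the compressed surface}

Say $e$ bounds a disk in $X_1$. Compressing along it gives an embedding $S\subset S^3$ on which $f_0^n$ is induced. One side is a handlebody $X'$. The other side is $W'=M_2$, to which Lemma \ref{lem:identity} applies.

The map $H_1(S)\to H_1(W')$ is onto. So $5m=(f_0-1)x$ in $H_1(W')$ for some $x\in H_1(S)$. Using \eqref{eq:k}, \eqref{eq:m} and \eqref{eq:unip}, we get two conditions.
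\begin{enumerate}[(I)]
\item If a homomorphism $\omega:H_1(W')\to\Q$ is $f_0$-invariant on $H_1(S)$, then $\omega(m)=0$.
\item $d_1\in pH_1(W')$.
\end{enumerate}
In particular, $d_1$ is null-homologous on neither side. For $W'$, apply (I) to a surface bounded by $d_1$. For $X'$, use (II), (D2) and the fact that $d_1$ is primitive in $H_1(S)$.

\begin{lem}\label{lem:nocap}
The cores of $A_2$ and $A_3$ bound no disk on either side of $S$.
\end{lem}

\begin{proof}
Otherwise compress $S$ along such a disk, choosing a disk in $W'$ if there is one. Let $W'',X''$ be the new sides, and let $P$ be the capped page. We still have $d_1\in pH_1(W'')$.

The side $W''$ contains a product over $P$ whose pairing is the identity. If the disk lies in $W'$, this is Lemma \ref{lem:identity}. If it lies in $X'$ and is bounded by the core of $A_i$, then $W'$ contains such a product over $F$. After the compression, the vertical annulus over $c_i$ and the two copies of the disk form a sphere. This sphere bounds a ball in $W''$, across which the product extends.

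Both boundary circles of $P$ are homologous to $\pm d_1$, which is primitive in the homology of the new surface. So they are not null-homologous in $X''$, and Lemma \ref{lem:product} gives a product in $X''$, with pairing $\rho$. The two products together form the mapping torus $E\subset S^3$ of $\rho$.

In case (b) of Lemma \ref{lem:centralizer}, $E$ has one boundary torus, while $H_1(E)$ maps onto $\Z\oplus\operatorname{coker}(\hat\rho-1)$ and the cokernel has order $4$. In case (a) with $j=0$, $E$ has two boundary tori and $H_1(E)=\Z^4$. Both contradict (D1).

In case (a) with $j\neq0$, the class $w$ is torsion in $H_1(E)$. It is a nonzero multiple of $d_1$, so $d_1=0$ in $H_1(E)$ by (D1). By (D2), each boundary circle of $P$ then has degree $1$ in the adjacent component of the complement of $E$. Now $W''$ consists of $P\times I$ and one piece in each of these two components. So there is a homomorphism $H_1(W'')\to\Z$ with $d_1\mapsto1$. This contradicts $d_1\in pH_1(W'')$.
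\end{proof}

By Lemmas \ref{lem:product}, \ref{lem:identity} and \ref{lem:nocap}, both $W'$ and $X'$ contain products over $F$. The pairing of the first is the identity, and that of the second is a power of $\psi$. Their union is a copy of $E_j$ in $S^3$, where $j$ is odd or $\pm2$ by Lemma \ref{lem:tori}.

We now remove the extra handles when $g>5$. McCullough \cite{McC} proved the following. If a product of nonzero powers of Dehn twists about disjoint, pairwise non-isotopic essential curves extends over a compact orientable $3$-manifold, then each of these curves bounds a disk or cobounds an annulus with another one.

On either side of $S$, remove the product and apply this theorem to the piece containing $A_1$. The twisting curves are $s$ and possibly a curve that is homologous to $\pm d_1$ on that side. The curve $s$ is null-homologous and $d_1$ is not, so $s$ bounds a disk. Hence $s$ lies on a sphere that cuts off the handles, and we discard them. The side $X'$ is still a handlebody, and (I) and (II) still hold. From now on $A_1$ is an annulus.

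We have
\[
W'=(F\times I)\cup Q_1\cup Q_2\cup Q_3,
\]
where $Q_i$ is bounded by the torus $A_i\cup(c_i\times I)$. Let $\tau_i\subset\partial Q_i$ be $\epsilon_i$ closed up by a vertical arc of this product. Let $q_i\tau_i+k_id_i$, with $q_i\geq0$, generate the kernel of $H_1(\partial Q_i)\to H_1(Q_i)$. Let $\ell_i$ be the degree of $d_i$ in the complement of $Q_i$.

\begin{lem}\label{lem:degrees}
We have $q_1=p$, $q_3=1$ and $\ell_1\equiv\pm12\pmod p$.
\end{lem}

\begin{proof}
The complement of $Q_i$ contains $E_j$ and the other two pieces $Q_l$. By Lemma \ref{lem:tori}, $\ell_i$ is even, so every $q_i$ is odd by (D2). The same lemma then shows that $q_l$ divides $\ell_i$ for $l\neq i$. So $q_1,q_2,q_3$ are pairwise coprime.

Suppose $p\nmid q_1$, and choose $i\in\{2,3\}$ with $p\nmid q_i$. Then there is a homomorphism $H_1(W')\to\Z/p$ that sends $d_1$ to $1$, $d_i$ to $-1$, and the third class to $0$. This contradicts (II). Hence $p\mid q_1$.

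By \eqref{eq:hom}, the assignment $a\mapsto\frac14$, $b\mapsto\frac12$, $d_1,d_2\mapsto1$ is a $\psi$-invariant homomorphism $H_1(F)\to\Q$. It extends to a homomorphism $\omega$ on $H_1(W')$, with
\[
\omega(\tau_1)=-k_1/q_1,\qquad \omega(\tau_3)=2k_3/q_3.
\]
The group $H_1(S)$ is generated by $H_1(F_0)$, $H_1(F_1)$ and doubles of arcs. The map $f_0$ changes the double of an arc by a class $x_0-x_1$, which vanishes in $W'$. So $\omega$ is $f_0$-invariant on $H_1(S)$.

Since $\delta=\tau_1-\tau_3$ in $H_1(W')$, condition (I) and \eqref{eq:m} give
\[
\frac{k_1}{q_1}+\frac{2k_3}{q_3}=\frac kp.
\]
In lowest terms, the left side has denominator $q_1q_3$. Therefore $q_1=p$, $q_3=1$ and $k_1\equiv k\pmod p$. The congruence for $\ell_1$ follows from (D2) and \eqref{eq:k}.
\end{proof}

Let $Q$ be the closure of the component of $S^3-E_j$ that contains $Q_1$, and let $U$ be the closure of $S^3-Q$.

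\begin{lem}\label{lem:parallel}
The curve $d_1$ has degree $p$ in $Q$ and degree $\ell_1$ in $U$.
\end{lem}

\begin{proof}
The degree of $d_1$ in $U$ is even by Lemma \ref{lem:tori}, and it is nonzero because $\ell_1\neq0$. So its degree in $Q$ is odd, and the properly embedded annulus $A_1\subset Q$ is incompressible.

If $Q$ is a solid torus, then $A_1$ is boundary-parallel. Otherwise $U$ is a solid torus, $Q$ is a nontrivial knot exterior, and the slope of $\partial A_1$ is neither meridional nor integral. An essential annulus in a knot exterior has meridional or integral slope \cite[Chapter 15]{BZ}, so $A_1$ is again boundary-parallel.

The region of parallelism is not $Q_1$, because $q_1>1$. Hence $Q$ and $Q_1$ differ by a collar, and so do their complements.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}

\emph{Case 1: $j$ is odd.} The three vertical annuli of the product in $X'$ are incompressible. Two of them, together with $A_1$ and $A_2$, form one torus. The third, together with $A_3$, bounds a piece $Q_3'\subset X'$.

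As $X'$ is a handlebody, it has a compressing disk. Choose one that meets the vertical annuli minimally. It does meet them, since $F_0,F_1$ and the $A_i$ are incompressible, and it meets them in spanning arcs. An outermost subdisk is bounded by a spanning arc of one vertical annulus and an arc crossing some $A_i$.

The annulus $A_i$ joins the two copies of $c_i$, whereas the first two vertical annuli join a copy of $c_1$ to a copy of $c_2$. So $i=3$, and the subdisk shows that $d_3$ has degree $1$ in $Q_3'$. Since also $q_3=1$, the class $d_3$ generates $H_1(Q_3\cup Q_3')$.

Now $U=E_j\cup Q_3\cup Q_3'$. Killing $d_1$ in $H_1(U)$ kills $d_2$ and $d_3$. It therefore kills the whole homology of the boundary torus of $E_j$ containing $c_3$, including a class that meets the fiber once. What remains is $\operatorname{coker}(\hat\psi^j-1)$, of order $4$. So $\ell_1=4$ by Lemma \ref{lem:parallel}. This contradicts $\ell_1\equiv\pm12\pmod p$.

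\emph{Case 2: $j=\pm2$.} Here $E_j\cong E_2$, preserving the labels of the boundary tori. If a complementary component of $E_j$ is a nontrivial knot exterior, replace it by a solid torus whose meridian is the longitude of the knot. The ambient manifold remains $S^3$. Doing this for one component at a time, we obtain a Dehn filling of $E_2$ that gives $S^3$.

Let $(t_1,d_1)$ be a basis for the torus containing $c_1$. By (D2) and Lemmas \ref{lem:degrees} and \ref{lem:parallel}, the filling slope on this torus is $pt_1+\kappa d_1$, where $12\kappa\equiv\pm1\pmod p$. For large $p$ this is impossible by Proposition \ref{prop:filling} below. \qed

\section{Dehn fillings that give the 3-sphere}\label{sect:fillings}

We write $\Delta$ for the distance between two slopes. Slopes on a torus $T$ converge in the projective line of $H_1(T;\mathbb R)$.

\begin{lem}\label{lem:annulus}
Let $Y\not\cong T^2\times I$ be the exterior of a two-component link with nonzero linking number. Suppose $Y(\mu_n,\nu_n)\cong S^3$ for all $n\geq1$, where the $\mu_n$ are pairwise distinct and so are the $\nu_n$. Then $Y$ contains an annulus joining its two boundary tori along essential curves. If $h,h'$ are the slopes of such an annulus, then
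\begin{enumerate}
\item for large $n$, either $\Delta(\mu_n,h)=1$ or $\Delta(\nu_n,h')=1$;
\item $\mu_n\to h$ and $\nu_n\to h'$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that such an annulus $A$ exists. Each of the two distances vanishes for at most one $n$. If both are at least $2$, then a neighborhood of $A$ and the two filling solid tori form a Seifert fibered space over a disk with two singular fibers. Its complement in $S^3$ is a solid torus, in which the fiber has degree $1$. Then $Y\cong T^2\times I$. This proves (1).

Each boundary torus maps isomorphically onto $H_1(Y;\mathbb R)$, and $h=\pm h'$ there. The vectors $\mu_n,\nu_n$ form a basis of $H_1(Y)$, and their lengths tend to infinity. So the angle between their lines tends to zero. Together with (1), this proves (2).

We prove existence by induction on the number of JSJ tori of $Y$. Suppose both boundary tori lie in one JSJ piece. If that piece were hyperbolic, it would remain so after filling for large $n$, by Thurston's Dehn filling theorem \cite{Th}. Then $Y(\mu_n,\nu_n)$ would have infinite fundamental group. So the piece is Seifert fibered, and we take a vertical annulus.

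Otherwise a JSJ torus $T$ separates the two boundary tori, say $Y=Y'\cup_TY''$. In each filling, $T$ bounds a solid torus. Passing to a subsequence and exchanging the roles if necessary, we may assume that $Y''(\nu_n)$ is a solid torus for all $n$. Let $\xi_n$ be its meridian. Choose pairwise distinct slopes $\zeta_n$ on $T$ with $\Delta(\zeta_n,\xi_n)=1$. Then
\[
Y'(\mu_n,\xi_n)\cong Y''(\zeta_n,\nu_n)\cong S^3.
\]
So $Y'$ and $Y''$ are link exteriors. Their linking numbers are nonzero, since up to sign their product is that of $Y$. The slope $\xi_n$ is proportional to $\nu_n$ in $H_1(Y'';\Q)$, so the $\xi_n$ are pairwise distinct.

By induction, $Y'$ and $Y''$ each contain an annulus. By (2), both annuli have slope $\lim\xi_n$ on $T$. They can therefore be joined to an annulus in $Y$.
\end{proof}

Let $T_i$ be the boundary torus of $E_2$ containing $c_i$. In the notation of Lemma \ref{lem:sphere}, the elements $v't^2$, $vt^2$, $vv't^2$ commute with $\gamma_1,\gamma_2,\gamma_3$, respectively. Let $t_1,t_2,t_3$ be their homology classes, so that $(t_i,d_i)$ is a basis of $H_1(T_i)$. Put $\Lambda=H_1(E_2)/\langle d_1,d_2,d_3\rangle$. Then
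\begin{equation}\label{eq:Lambda}
\Lambda=\Z t_3\oplus\Z a\oplus(\Z/2)b,\qquad t_1=t_3-a,\qquad t_2=t_3+a-b.
\end{equation}

\begin{prop}\label{prop:filling}
Consider the Dehn fillings $E_2(\mu_1,\mu_2,\mu_3)\cong S^3$, where $\mu_i=p_it_i+\kappa_id_i$ and $p_i\geq0$. Among those with $12\kappa_1\equiv\pm1\pmod{p_1}$, the number $p_1$ is bounded.
\end{prop}

The congruence is unaffected by adding a multiple of $d_1$ to $t_1$ or by changing signs, so it does not depend on the basis used in Case 2 above.

\begin{proof}
Suppose there is a sequence of such fillings with $p_1\to\infty$. The space $H_1(E_2;\Z/2)$ has dimension $3$, and every $d_i$ vanishes in it. So all $p_i$ are odd.

In the manifold obtained by filling only $T_2$ and $T_3$, the degree of $d_1$ is the order of $\Lambda/\langle p_2t_2,p_3t_3\rangle$. By \eqref{eq:Lambda}, this order is $2p_2p_3$. By (D2), $2p_2p_3\equiv\pm12\pmod{p_1}$. Since $p_2p_3$ is odd, $2p_2p_3\neq12$, and so $2p_2p_3\geq p_1-12$.

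Pass to a subsequence in which $p_i\to\infty$, where $\{i,l\}=\{2,3\}$. The manifold $E_2$ is hyperbolic, because $\psi^2$ is pseudo-Anosov \cite{Th}. By the Dehn filling theorem, the third slope $\mu_l$ cannot tend to infinity as well. So we may assume that $\mu_l$ is constant, and that the slopes $\mu_1$, as well as the slopes $\mu_i$, are pairwise distinct.

Let $Y$ be $E_2$ filled along $\mu_l$. It is the exterior of a two-component link. Its linking number $\lambda$ is the order of
\[
H_1(Y)/H_1(T_1)=\Lambda/\langle t_1,p_lt_l\rangle,
\]
which is $4p_2$ if $l=2$ and $2p_3$ if $l=3$. Thus $\lambda\geq2$, and Lemma \ref{lem:annulus} gives an annulus $A$ with slopes $h\subset T_1$ and $h'\subset T_i$.

If $h=d_1$, then $h'=d_i$, since $d_i$ is proportional to $d_1$ in $H_1(Y)$. The distances in Lemma \ref{lem:annulus}(1) would be $p_1$ and $p_i$, which is impossible. So $h\neq d_1$, and $\kappa_1/p_1$ has a finite limit. Write $12\kappa_1=zp_1\pm1$. The integer $z$ is prime to $12$ and eventually constant, and $h=12t_1+zd_1$. Thus $\Delta(h,d_1)=12$. Comparing $h$ and $h'$ in $(\Lambda/\langle t_l\rangle)\otimes\Q$ shows that $\Delta(h',d_i)$ is $24$ if $l=2$ and $12$ if $l=3$.

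Consider the closed manifold $Z=Y(d_1,d_i)$. It is a Dehn filling of the once-punctured torus bundle with monodromy $\hat\psi^2$. This monodromy is a power of a Dehn twist, and the suspension of the twisting curve is a nonseparating torus in $Z$.

On the other hand, a neighborhood of $\partial Y\cup A$ in $Y$ is the product of a pair of pants and a circle, with fiber $h$. Its complement $C$ is a submanifold of $S^3$ bounded by a torus. The fiber has degree $\lambda$ in $C$, because $H_1(C)/\langle h\rangle\cong H_1(Y)/H_1(T_1)$. There is a degree one map from $C$ to a solid torus that is a homeomorphism on the boundary and an isomorphism on homology. It gives a homology equivalence $Z\to Z'$, where $Z'$ is Seifert fibered over the sphere with three cone points, of orders $12$, $\Delta(h',d_i)$ and $\lambda$.

The base orbifold of $Z'$ is hyperbolic. So $Z'$ is aspherical, and a map of a torus to $Z'$ is either null-homologous or homotopic to a vertical one. In both cases it has intersection number zero with the fiber, which spans $H_1(Z';\Q)$. Thus no torus represents a nonzero class in $H_2(Z';\Q)$. This contradicts the existence of a nonseparating torus in $Z$.
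\end{proof}

\begin{thebibliography}{CGLS}

\bibitem[Bo]{Bo}
Bonahon, F., {\em Cobordism of automorphisms of surfaces}, Annales scientifiques de l'\'Ecole Normale Sup\'erieure 16 (1983): 237--270.

\bibitem[BZ]{BZ}
Burde, G. and Zieschang, H., {\em Knots}, second edition, de Gruyter, 2003.

\bibitem[CM]{CM}
Canary, R.~D. and McCullough, D., {\em Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups}, Memoirs of the American Mathematical Society 172 (2004).

\bibitem[CGLS]{CGLS}
Culler, M., Gordon, C.~McA., Luecke, J. and Shalen, P.~B., {\em Dehn surgery on knots}, Annals of Mathematics 125 (1987): 237--300.

\bibitem[FS]{FS}
Freedman, M. and Scharlemann, M., {\em Powell moves and the Goeritz group}, arXiv:1804.05909.

\bibitem[FK]{FK}
Funayoshi, K. and Koda, Y., {\em Extending automorphisms of the genus-2 surface over the 3-sphere}, The Quarterly Journal of Mathematics 71 (2020): 175--196.

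\bibitem[Go]{Go}
Gordon, C.~McA., {\em Links and their complements}, Contemporary Mathematics 314 (2002): 71--82.

\bibitem[Ja]{Ja}
Jaco, W., {\em Adding a 2-handle to a 3-manifold: an application to property R}, Proceedings of the American Mathematical Society 92 (1984): 288--292.

\bibitem[Jo]{Jo}
Johannson, K., {\em Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Mathematics 761, Springer, 1979.

\bibitem[KT]{KT}
Kin, E. and Takasawa, M., {\em Pseudo-Anosov braids with small entropy and the magic 3-manifold}, Communications in Analysis and Geometry 19 (2011): 705--758.

\bibitem[MP]{MP}
Martelli, B. and Petronio, C., {\em Dehn filling of the ``magic'' 3-manifold}, Communications in Analysis and Geometry 14 (2006): 969--1026.

\bibitem[Mc]{Mc}
McCarthy, J.~D., {\em Normalizers and centralizers of pseudo-Anosov mapping classes}, preprint, 1982.

\bibitem[McC]{McC}
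McCullough, D., {\em Homeomorphisms which are Dehn twists on the boundary}, Algebraic \& Geometric Topology 6 (2006): 1331--1340.

\bibitem[MT]{MT}
Morgan, J. and Tian, G., {\em Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, 2007.

\bibitem[NWW]{NWW}
Ni, Y., Wang, C. and Wang, S.~C., {\em Extending periodic automorphisms of surfaces to 3-manifolds}, arXiv:2003.11773.

\bibitem[Th]{Th}
Thurston, W.~P., {\em Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bulletin of the American Mathematical Society 6 (1982): 357--381.

\bibitem[WW]{WW}
Wang, C. and Wang, W., {\em Extendable periodic automorphisms of closed surfaces over the 3-sphere}, arXiv:2111.06542.

\bibitem[WWZZ]{WWZZ}
Wang, C., Wang, S.~C., Zhang, Y.~M. and Zimmermann, B., {\em Embedding surfaces into $S^3$ with maximum symmetry}, Groups, Geometry, and Dynamics 9 (2015): 1001--1045.

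\end{thebibliography}

\end{document}
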